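\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}

\title{A Short Proof of Hardness for Learning\\ Intersections of Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tiegel (COLT 2024) proved that if polynomial-factor lattice problems require
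exponential time, then weakly and improperly learning an intersection of
$k\le O(\sqrt N)$ halfspaces in dimension $N$ requires time
$N^{\Omega(k/(\log k+\log\log N))}$. We give a one-page reduction that proves
this. We use the leading bit of a continuous LWE sample as the label and the
rest of the sample as the input. The label is then the parity of a rounded
linear function of the input, and one explicit formula writes such a parity as
an intersection of halfspaces. Parallel pancakes, rejection sampling and
truncated Gaussian mixtures are not needed.

The shorter proof also gives more. It removes the $\log\log N$ term, so any
super-constant number of halfspaces is hard to learn under the same assumption.
The same formula, with one moment bound, yields Tiegel's statistical query lower
bound.
\end{abstract}

\section{Introduction}

We consider the problem of predicting membership in an unknown polyhedron with
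few facets from random labelled examples.

\begin{definition}
A distribution $D$ on $\R^N\times\{\pm1\}$ is an \emph{intersection of $k$
halfspaces} if there are $a_1,\dots,a_k\in\R^N$ such that, almost surely for
$(X,y)\sim D$, we have $y=1$ exactly when $\ip{a_j,X}>0$ for all $j$. The
marginal of $X$ is unrestricted.
\end{definition}

The error of a hypothesis $h$ is $\err_D(h)=\Pr_D[h(X)\ne y]$. A \emph{$T$-time
weak learner} runs in time $T$ and, for every such $D$, returns with probability
at least $2/3$ a hypothesis of error at most $\frac12-\frac1T$. The hypothesis
may be any function that can be evaluated in time $T$. An advantage of
$1/(CT)$ is covered by replacing $T$ with $CT$.

\paragraph{Previous hardness results}
Klivans and Sherstov~\cite{KS09} derived hardness for $k=N^{\varepsilon}$ from
lattice problems. Daniely and Shalev-Shwartz~\cite{DS16} reached
$k=\omega(\log N)$ from an assumption on random satisfiability, and Daniely and
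Vardi~\cite{DV21} reached $k=\omega(1)$ from local pseudorandom generators of
polynomial stretch. The strongest lattice-based result that we know is
Tiegel's~\cite{Tie24}. It excludes time $N^{o(k/(\log k+\log\log N))}$, and
hence polynomial time for $k=\omega(\log\log N)$. The same paper improves the
statistical query (SQ) bound of~\cite{KS07}. Our aim is to reprove both of
Tiegel's theorems by elementary means.

\paragraph{Hardness assumption, SQ model and main results}
For an $n$-dimensional lattice, $\mathrm{GapSVP}_\alpha$ asks for the length of a
shortest nonzero vector up to a factor $\alpha$. $\mathrm{SIVP}_\alpha$ asks for
$n$ independent lattice vectors whose maximum length is within a factor $\alpha$
of optimal. We work under the assumption of~\cite{Tie24}.

\begin{assumption}\label{ass}
For $\alpha=\poly(n)$, neither $\mathrm{GapSVP}_\alpha$ nor
$\mathrm{SIVP}_\alpha$ has a $2^{o(n)}$-time quantum algorithm.
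\end{assumption}

\begin{theorem}[See Theorem~\ref{thm:full} for the full version]\label{thm:main}
Let $k\le O(\sqrt N)$. Under Assumption~\ref{ass}, intersections of $k$
halfspaces in dimension $N$ have no $N^{o(k/\log 2k)}$-time weak learner.
\end{theorem}

This contains Tiegel's bound, and it excludes polynomial time for every
$k=\omega(1)$. For $k\le N^{1/20}$, adding a random projection improves the
exponent to $o(k)$ (Corollary~\ref{cor}). The full version includes the
trade-off for weaker assumptions and the margin guarantee. One clause about the
margin in~\cite{Tie24} needs a correction when $k\gg N^{1/3}$; see
Remark~\ref{rem}.

An SQ algorithm of accuracy $\tau$ sees no examples. It submits functions
$\phi\colon\R^N\times\{\pm1\}\to[-1,1]$ and receives $\E_D\phi$ up to an
adversarial additive error of at most $\tau$.

\begin{theorem}\label{thm:sq}
Let $1\le k\le N^{1/4}$ and $\tau=N^{-k/8}$, with $N$ sufficiently large. An SQ
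algorithm of accuracy $\tau$ that learns intersections of $k$ halfspaces in
dimension $N$ to error below $\frac12-\tau$, with probability at least $2/3$,
makes $2^{\Omega(N^{3/8})}$ queries.
\end{theorem}

\paragraph{Future work}
Our bounds concern the growth of the exponent with $k$ and say nothing about a
particular small value such as $k=3$. We also do not know whether hardness for
every $k=\omega(1)$ follows from $2^{n^{1-\delta}}$-hardness of lattice problems.

\subsection{More on Previous Results}

Two ingredients below are inherited. Expressing a periodic function of a linear
form by quadratic threshold functions, and then passing to monomials, is due to
Klivans and Sherstov~\cite{KS09}, who applied it to the decryption function of
Regev's cryptosystem~\cite{Reg09}. Raising the degree in order to use fewer
halfspaces is Tiegel's idea~\cite{Tie24}.

Using the leading bit of a continuous LWE sample as a label appears in work on
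agnostic learning~\cite{DKR23}, where noisy labels are allowed. Keeping the noisy
inner product in the input, which makes our labels exact, is in the spirit of
Regev's ciphertexts. Our count of monomials is the usual one in linearization
attacks on LWE such as~\cite{AG11}.

Vardi~\cite{Var26} recently proved LWE-hardness of learning juntas by way of
Regev's cryptosystem and lookup tables. This gives hardness for intersections of
sparse halfspaces, but with a super-logarithmic number of them. Patel and
Vempala~\cite[Appendix A]{PV26} simplified Tiegel's SQ argument by writing a
parity of $2k$ bits as an intersection of $k$ halfspaces, which is the case $d=1$
of our Lemma~\ref{lem}. Their family has $N^{O(k)}$ members, so for small $k$ it
cannot give the exponential query bound. We use planted XOR instead, whose SQ
hardness is known from Feldman, Perkins and Vempala~\cite{FPV18}, and include a
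direct proof. (The lattice bound of~\cite{Tie24} is quoted in~\cite{PV26} without
its $\log\log N$ term. That term is present in~\cite{Tie24}.)

\section{Technical Overview}

\paragraph{A continuous LWE sample already contains a parity}
A sample is a pair $(x,z)$, where $x\in\R^n$ is Gaussian and
$z\approx\gamma\ip{w,x}\bmod 1$ for a secret unit vector $w$ and
$\gamma=2\sqrt n$. Split $2z$ into its integer part $b\in\{0,1\}$ and its
fractional part $r$. Then $2\gamma\ip{w,x}-r$ is linear in $(x,r)$, and it is
close to an integer of parity $b$ and of size $O(n)$. If instead $z$ is uniform
and independent of $x$, then $b$ is independent of $(x,r)$. So predicting $b$
from $(x,r)$ distinguishes the two cases.

\paragraph{A parity is an intersection of halfspaces}
For $t$ near an integer, $(t-c)^2-\frac14$ is negative exactly when that integer
is $c$. We split the $O(n)$ relevant odd values of $c$ into $k$ groups and
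multiply these quadratics within each group. This gives $k$ polynomials of degree
$2d=O(n/k)$, all of which are positive exactly when the integer is even. They
are linear in about $\binom{n+2d}{2d}=k^{O(d)}$ monomials. So we can afford
$n\approx k\log N/\log k$, which is Theorem~\ref{thm:main}.

\paragraph{Comparison to~\cite{Tie24}}
Tiegel's learner sees only $x$, so $z$ must first be forced close to $0$ or
$\frac12$. This is done by the rejection sampling of~\cite{BRST21}, and it
produces two infinite Gaussian mixtures with overlapping supports. Each component
is then truncated, using the reduction of~\cite{Tie23}, and a second truncation
makes the mixtures finite. Showing $r$ to the learner removes all of these steps,
and we never compute a density. The $\log\log N$ term in~\cite{Tie24} comes from
bounding the number of monomials by $n^{O(d)}$.

The SQ proof in~\cite{Tie24} uses Hermite quadrature, smoothing and truncation,
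approximate moment matching, a $\chi^2$ estimate, and a general lower bound for
non-Gaussian component analysis. We replace these by one bound on the moments of
a sum of random signs.

\section{Preliminaries}

\paragraph{Conventions}
Logarithms are binary and $N$ is sufficiently large. As in~\cite{Tie24},
algorithms operate on real numbers. Receiving an example takes $N$ steps, so
$T\ge N$. In asymptotic statements $k$ and $T$ are efficiently computable
functions of $N$ with $k(N+1)=O(k(N))$. The last condition only ensures that the
reduction reaches all large lattice dimensions rather than infinitely many.

\paragraph{Margin}
If $R$ is the supremum of $\norm X$ over the support of a distribution, the
\emph{margin} of the halfspace with normal $a$ is the infimum of
$|\ip{a,X}|/(\norm a R)$ over the support. The \emph{separation} of the
distribution is the infimum of $\norm{X-X'}/R$ over oppositely labelled points.

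\paragraph{Monomials}
For $u\in\R^s$, let $\Phi(u)$ be the tensor power $u^{\otimes 2d}$, viewed in the
space of symmetric tensors. In an orthonormal basis, its coordinates are the
$\binom{s-1+2d}{2d}$ monomials of degree $2d$ in $u$, each multiplied by the
square root of its multinomial coefficient. We have
$\norm{\Phi(u)}=\norm u^{2d}$. If $a$ is the orthogonal projection of
$v_1\otimes\dots\otimes v_{2d}$ onto the symmetric tensors, then
\begin{equation}\label{eq:tensor}
\ip{a,\Phi(u)}=\prod_i\ip{v_i,u}
\qquad\text{and}\qquad
\norm a\le\prod_i\norm{v_i}.
\end{equation}

\paragraph{Continuous LWE}
\begin{definition}[\cite{BRST21}]
The problem $\mathrm{CLWE}_{\beta,\gamma}$ in dimension $n$ is to decide, from
independent samples $(x,z)\in\R^n\times[0,1)$ with
$x\sim\mathcal N(0,\frac1{2\pi}I_n)$, which of two cases holds.
\begin{itemize}
\item \emph{Planted:} $z=\gamma\ip{w,x}+\xi\bmod 1$. Here $w$ is a uniformly
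random unit vector common to all samples, and
$\xi\sim\mathcal N(0,\frac{\beta^2}{2\pi})$ is fresh noise.
\item \emph{Null:} $z$ is uniform and independent of $x$.
\end{itemize}
An algorithm \emph{solves} the problem if its probabilities of answering
``planted'' in the two cases differ by at least $1/2$.
\end{definition}

\begin{fact}[{\cite[Corollary 3.2]{BRST21}}]\label{fact}
Let $\beta\in(0,1)$ and $\gamma\ge2\sqrt n$ with $\gamma/\beta\le\poly(n)$. There
is a polynomial-time quantum reduction from $\mathrm{GapSVP}_\alpha$ and
$\mathrm{SIVP}_\alpha$ to $\mathrm{CLWE}_{\beta,\gamma}$ for some
$\alpha=\tilde O(n/\beta)$.
\end{fact}

We use this exactly as~\cite[Section 3]{Tie24} does: under Assumption~\ref{ass},
CLWE with these parameters cannot be solved with $2^{o(n)}$ time and samples. It
is the only outside result in the proof of Theorem~\ref{thm:main}. From now on
$\gamma=2\sqrt n$, and $\beta$ is any value in $(0,1/\sqrt n\,]$.

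\section{Hardness Under Lattice Assumptions}

Theorem~\ref{thm:main} follows from Fact~\ref{fact} and the case $\delta=0$,
$\beta=1/\sqrt n$ of the next theorem.

\begin{theorem}\label{thm:full}
Let $0\le\delta<1$ and $k\le O(\sqrt N)$. Suppose that intersections of $k$
halfspaces in dimension $N$ have a $T$-time weak learner with
\[
\log T=o\Bigl(\bigl(k\log N/\log 2k\bigr)^{1-\delta}\Bigr).
\]
Then CLWE in dimension $n=\Theta(k\log N/\log 2k)$ can be solved in time
$\poly(T)=2^{o(n^{1-\delta})}$. Moreover, in the hard instance every halfspace
has margin $\Omega(\min\{k^{-2},(Nk)^{-1/2}\})$, and the separation is
$\Omega((Nk)^{-1/2})$.
\end{theorem}

The hypothesis in~\cite[Section 4]{Tie24} is the same with $\log k+\log\log N$ in
place of $\log 2k$, so it implies ours. We need one lemma.

\begin{lemma}\label{lem}
For all integers $k,d\ge1$ and every $v\in\R^s$ there are vectors
$a_1,\dots,a_k$ with the following property. Suppose that $u\in\R^s$ has first
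coordinate $1$ and that $t=\ip{v,u}$ is within $\frac14$ of an integer
$m\in[0,2kd]$. Then $m$ is even if and only if $\ip{a_j,\Phi(u)}>0$ for all $j$.
\end{lemma}

\begin{proof}
The sets $C_j=\{2j-1+2ki:0\le i<d\}$, for $j=1,\dots,k$, partition the odd
integers in $[0,2kd]$. Put
\[
p_j(t)=\prod_{c\in C_j}\Bigl((t-c)^2-\tfrac14\Bigr).
\]
The factor indexed by $c$ is negative if $m=c$ and positive otherwise. Hence
$p_j(t)$ is negative if $m\in C_j$ and positive otherwise. Since $u_1=1$, the
value $p_j(t)$ is the product of the $2d$ linear forms
$\ip{v-(c\pm\frac12)\mathbf e_1,u}$, $c\in C_j$. By~\eqref{eq:tensor} it equals
$\ip{a_j,\Phi(u)}$ for a vector $a_j$ that does not depend on $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
A learner for $k$ halfspaces also learns fewer. So, after decreasing $k$ by a
constant factor, we may assume $5k\le\sqrt N$. Set
\[
d=\Bigl\lceil\frac{\log N}{50\log 5k}\Bigr\rceil ,
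\]
and let $n=\Theta(kd)$ be any integer with $5n\le kd$. For $u\in\R^{n+2}$, the
number of coordinates of $\Phi(u)$ is
\begin{equation}\label{eq:count}
\binom{n+1+2d}{2d}\le\Bigl(\frac{e(kd+2d)}{2d}\Bigr)^{2d}\le(5k)^{2d}.
\end{equation}
This is at most $N$: use $5k\le\sqrt N$ if $d=1$, and $2d\le4(d-1)$ otherwise.
We pad $\Phi(u)$ with zeros to length $N$.

\paragraph{The reduction}
Given a sample $(x,z)$, write $2z=b+r$ with $b\in\{0,1\}$ and $r\in[0,1)$, and
form the example
\[
(X,y)=\bigl(\Phi(u),(-1)^b\bigr),\qquad\text{where } u=(1,\;r,\;x/\sqrt n).
\]
Run the learner on $T$ such examples, and measure the error of its hypothesis on
$100T^2$ fresh ones. (Any run of the learner or the hypothesis that exceeds $T$
steps is stopped and given a default output.) Answer ``planted'' if the measured
error is below $\frac12-\frac1{2T}$. This takes time $\poly(T)$. By Chebyshev's
inequality, the measured and true errors differ by less than $\frac1{2T}$ with
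probability at least $0.99$.

In the null case $b$ is a fair bit independent of $(x,r)$. Every hypothesis then
has error $\frac12$, so we answer ``planted'' with probability at most $0.01$.

\paragraph{The planted case}
Fix $w$, and call a sample \emph{good} if $\norm x\le\sqrt n$ and
$|\xi|\le\frac18$. Markov's inequality with $\E e^{\pi\norm x^2/2}=2^{n/2}$,
together with the Gaussian tail bound for $\xi$, shows that a sample is bad with
probability at most
\[
2^{n/2}e^{-\pi n/2}+2e^{-\pi/(64\beta^2)}=2^{-\Omega(n)}.
\]
Let $D$ be the law of an example conditioned on its sample being good. Since
$T=2^{o(n)}$, our examples are jointly within total variation distance $o(1)$ of
independent draws from $D$.

Let $v=(4n+2,\,-1,\,4nw)$, and write $\gamma\ip{w,x}+\xi=z+\ell$ with
$\ell\in\mathbb Z$. Then
\[
t=\ip{v,u}=4n+2-r+2\gamma\ip{w,x}=(4n+2+2\ell+b)-2\xi .
\]
For a good sample, $t$ is therefore within $\frac14$ of an integer $m$ of parity
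$b$. Also $|2\gamma\ip{w,x}|\le4n$, so $0\le m\le8n+2\le2kd$. By
Lemma~\ref{lem}, $D$ is an intersection of $k$ halfspaces. The learner's
guarantee applies, and we answer ``planted'' with probability at least
$\frac23\cdot0.99-o(1)$. This solves CLWE and proves the time bound.

\paragraph{Margin}
Put $K=kd$. For a good sample $\norm u^2\le3$, so $\norm{\Phi(u)}\le3^d$. The
vectors $v$ and $v-(c\pm\frac12)\mathbf e_1$ have squared norm at most
$(2K)^2+1+16n^2\le5K^2$. Hence $\norm{a_j}\le(5K^2)^d$ by~\eqref{eq:tensor}.

List $C_j$ as $c_0,\dots,c_{d-1}$ in order of distance from $m$. Its elements are
$2k$ apart, so $|m-c_i|\ge ik$. The factor of $p_j(t)$ indexed by $c_0$ has
absolute value at least $\frac3{16}$. For $i\ge1$, the factor indexed by $c_i$ is
at least $(\frac34ik)^2-\frac14\ge(ik/2)^2$. Since $(d-1)!\ge(d/3)^{d-1}$, we get
$|p_j(t)|\ge\frac3{16}(K/6)^{2d-2}$. Using $d^2\le3^d$, we conclude that
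\begin{equation}\label{eq:margin}
\frac{|\ip{a_j,\Phi(u)}|}{\norm{a_j}\,3^d}
\ge\frac{\frac3{16}(K/6)^{2d-2}}{(15K^2)^d}
\ge\frac{540^{-d}}{k^2d^2}\ge\frac{2^{-11d}}{k^2}.
\end{equation}

If $k\le N^{1/6}$, then $2^{11(d-1)}\le N^{1/4}$ and $k^{3/2}\le N^{1/4}$. So the
margin, and with it the separation, is $\Omega((Nk)^{-1/2})$. If $k>N^{1/6}$,
then $d=1$ and the margin is $\Omega(k^{-2})$. In this case the coordinates of
$\Phi(u)$ include those of $u$, with weights at least $1$. Oppositely labelled
points have $|t-t'|\ge\frac12$, so
$\norm{\Phi(u)-\Phi(u')}\ge\norm{u-u'}\ge1/(2\norm v)$. The separation is thus
$\Omega(1/k)\ge\Omega((Nk)^{-1/2})$.
\end{proof}

\begin{remark}\label{rem}
In~\cite[Section 4]{Tie24}, every halfspace is stated to have margin
$\Omega(\rho_0)$, where
\[
\rho_0=\sqrt{\frac{\log k+\log\log N}{Nk\log N}}=O\bigl((Nk)^{-1/2}\bigr).
\]
Theorem~\ref{thm:full} gives this for $k\le O(N^{1/3})$. For larger $k$ we prove
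the bound $\Omega(\rho_0)$ only for the separation, which is the quantity that
the proof in~\cite{Tie24} actually estimates.

For $k\ge N^{1/3+\varepsilon}$, the statement about individual halfspaces cannot
hold unless Assumption~\ref{ass} is false. Klivans and Servedio~\cite{KS08} learn
intersections of $k$ halfspaces of margin $\rho$ in time
$\poly(N)\cdot(\log k/\rho)^{\tilde O(\sqrt{1/\rho}\,\log k)}$. In this range
$\rho_0=\Theta((Nk)^{-1/2})$, so their running time on the hard instance would be
$\exp(\tilde O((Nk)^{1/4}))=2^{o(k)}=2^{o(n)}$.
\end{remark}

The margin bound also lets us remove the factor $\log 2k$. This is not needed
for any of the statements above.

\begin{corollary}\label{cor}
Let $k\le N^{1/20}$. Under Assumption~\ref{ass}, intersections of $k$ halfspaces
in dimension $N$ have no $N^{o(k)}$-time weak learner.
\end{corollary}

\begin{proof}
Suppose there is one. Since $T\ge N$, we have $k\to\infty$. Repeat the reduction
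with $d=\lceil(\log N)/100\rceil$, so that $n=\Theta(k\log N)$ and $T=2^{o(n)}$.
The bounds~\eqref{eq:count} and~\eqref{eq:margin} used only $5n\le kd$. Thus
$\Phi(u)$ has at most $(5k)^{2d}=2^{o(n)}$ coordinates, and the margin is at
least $\rho=2^{-11d}k^{-2}=\Omega(N^{-1/4})$.

Draw one matrix $G$ with $N$ rows and independent $\mathcal N(0,1/N)$ entries,
and give the learner $G\Phi(u)$ in place of $\Phi(u)$. The Johnson--Lindenstrauss
lemma for inner products~\cite{AV06} states that, for unit vectors $a,a'$ and
$\rho\le\frac12$,
\[
\Pr_G\bigl[\,|\ip{Ga,Ga'}-\ip{a,a'}|\ge\rho\,\bigr]\le4e^{-\Omega(\rho^2N)}.
\]
Call a sample bad also when $\ip{Ga_j,G\Phi(u)}$ and $\ip{a_j,\Phi(u)}$ differ in
sign for some $j$. Averaged over $G$, this adds at most
$4ke^{-\Omega(\sqrt N)}\le2^{-n}$ to the probability of being bad. For fixed $w$
and $G$, the good examples are labelled by the halfspaces $Ga_1,\dots,Ga_k$. The
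rest of the analysis is unchanged, and CLWE is solved in time $2^{o(n)}$.
\end{proof}

\section{SQ Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Let $n=\lfloor\sqrt N\rfloor$. We define one distribution $D_\sigma$ for each
$\sigma\in\{\pm1\}^n$.

\paragraph{The hard instance}
Draw $i=(i_1,\dots,i_{2k})$ uniformly from $[n]^{2k}$. Let $\nu_l$ count the
occurrences of $l$ in $i$, and put $u=(1,\nu_1,\dots,\nu_n)$. With $d=1$, output
\[
X=X(i)=\Phi(u),\qquad y=\sigma_{i_1}\cdots\sigma_{i_{2k}}.
\]
Then $y=(-1)^m$, where the integer $m=\sum_{l:\sigma_l=-1}\nu_l\in[0,2k]$ is a
linear function of $u$. By Lemma~\ref{lem}, $D_\sigma$ is an intersection of $k$
halfspaces in dimension $\binom{n+2}2\le N$. The law of $X$ does not depend on
$\sigma$.

\paragraph{A moment bound}
For $\psi\colon\R^N\to[-1,1]$, let
\[
g_\psi(\sigma)=\E_{D_\sigma}[y\,\psi(X)]
=n^{-2k}\sum_i\psi(X(i))\,\sigma_{i_1}\cdots\sigma_{i_{2k}}.
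\]
Let $q$ be the largest even integer with $kq\le\frac12nN^{-1/8}$. Since
$k\le N^{1/4}$, we have $kq=\Omega(N^{3/8})$. For uniform $\sigma$, every
monomial in $\sigma$ has expectation $0$ or $1$. Expanding the $q$-th power
therefore shows that $\E_\sigma g_\psi^q$ is largest for $\psi\equiv1$. The
moments of a sum of random signs are at most the corresponding Gaussian moments,
so
\[
\E_\sigma g_\psi(\sigma)^q
\le\E_\sigma\Bigl(\frac1n\sum_{l=1}^n\sigma_l\Bigr)^{2kq}
\le\frac{(2kq-1)!!}{n^{kq}}
\le\Bigl(\frac{kq}n\Bigr)^{kq}\le2^{-kq}\tau^q .
\]
By Markov's inequality, $\Pr_\sigma[\,|g_\psi(\sigma)|>\tau\,]\le2^{-kq}$.

\paragraph{Answering the queries}
Fix the coins of an algorithm that makes at most $Q$ queries. Each query can be
written as $\phi(X,y)=\phi_0(X)+y\psi(X)$ with $|\psi|\le1$. Answer it with
$\E\phi_0(X)$. These answers do not depend on $\sigma$, so neither do the queries
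or the final hypothesis $h$. For all but a $(Q+1)2^{-kq}$ fraction of $\sigma$,
every answer is within $\tau$ of the truth and
\[
\err_{D_\sigma}(h)=\tfrac12-\tfrac12g_h(\sigma)\ge\tfrac12-\tfrac\tau2 .
\]
Consider the oracle that gives these answers whenever they are valid, and exact
answers otherwise. Averaged over $\sigma$ and the coins, the algorithm succeeds
against it with probability at most $(Q+1)2^{-kq}$. Hence
$Q\ge2^{\Omega(N^{3/8})}$.
\end{proof}

\end{document}
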